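\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=violet,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}_{P(Q)}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mar}{mar}

\begin{document}

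\title[Cambrian combinatorics from two linear orders]{Cambrian combinatorics on type $\mathbb{A}$ quivers from two linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Barnard, Gunawan, Meehan and Schiffler on the polygon model for a quiver of type $\mathbb{A}$ and its maximal almost rigid representations. The boundary of the polygon orders the left endpoints and the right endpoints of line segments. In terms of these two orders, one elementary computation determines all morphisms and extensions between indecomposable representations. The equivalence of categories, the stability function, the bijection with triangulations, the tilted endomorphism algebras and the Cambrian lattice are each read off from it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a quiver $Q$ of type $\mathbb{A}_{n+2}$, with any orientation. Reading \cite{Reading} attached to $Q$ a convex $(n+3)$-gon $P(Q)$ whose triangulations, ordered by flips that raise the slope, form a Cambrian lattice. Barnard, Gunawan, Meehan and Schiffler \cite{BGMS} found this structure inside the category $\rep Q$. The purpose of this paper is to derive all five of their main theorems from one computation.

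The first theorem concerns the mesh category $\cc$, whose objects are the line segments of $P(Q)$ and whose morphisms are generated by pivots.

\begin{thmIntro}[Theorem \ref{thm equiv}]\label{thm A}
The category $\cc$ is equivalent to the category $\ind Q$ of indecomposable representations, by a functor $F$ that takes pivots to irreducible morphisms and rotation to Auslander--Reiten translation.
\end{thmIntro}

The second gives a stability function of the kind asked for by Reineke \cite{Reineke}. In type $\mathbb{A}$, such a function had been obtained from a convex polygon by Apruzzese and Igusa \cite{AI}.

\begin{thmIntro}[Theorem \ref{thm stab}]\label{thm B}
The angles of the line segments define a stability function on $\rep Q$ that makes all indecomposable representations stable.
\end{thmIntro}

A basic representation is \emph{almost rigid} if non-split extensions between its indecomposable summands have indecomposable middle terms. The other three theorems describe the set $\mar(Q)$ of maximal almost rigid representations.

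\begin{thmIntro}[Theorem \ref{thm mar}]\label{thm C}
Under $F$, the triangulations of $P(Q)$ correspond bijectively to the elements of $\mar(Q)$.
\end{thmIntro}

\begin{thmIntro}[Theorem \ref{thm end}]\label{thm D}
For $T\in\mar(Q)$, the algebra $C=\End T$ is tilted of type $\mathbb{A}_{2n+3}$, and the cluster-tilted algebra $C\ltimes\Ext^2_C(DC,C)$ has as its quiver the adjacency quiver of $F^{-1}(T)$.
\end{thmIntro}

\begin{thmIntro}[Theorem \ref{thm camb}]\label{thm E}
With the order of Definition~\ref{def order}, $\mar(Q)$ is isomorphic to the Cambrian lattice of $Q$.
\end{thmIntro}

The proofs in \cite{BGMS} start from the Auslander--Reiten quiver. They use the description of irreducible morphisms by hooks and cohooks \cite{BR}, the theorem that $\ind Q$ is the mesh category of its Auslander--Reiten quiver, and the rule that reads extensions from rectangles in that quiver \cite[Chapter~3]{S}. Theorem~\ref{thm D} also uses two realizations of the cluster category. Later treatments place the results in larger theories. Chang, Qiu and Zhang \cite{CQZ} obtain the model from stability conditions on the derived category. Barnard, Coelho Sim\~oes, Gunawan and Schiffler \cite{BCGS} extend Theorem~\ref{thm C} and a version of Theorem~\ref{thm D} to gentle algebras, by string combinatorics and surface models. Br\"ustle, Hanson, Roy and Schiffler \cite{BHRS} start from the rectangle rule and identify $\mar(Q)$ with the tilting modules of an exact structure.

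We use none of these tools. We order the left endpoints and the right endpoints of segments separately, each along the boundary of $P(Q)$. Then $\Hom$ and $\Ext^1$ between two indecomposables are the kernel and cokernel of a difference operator on an interval, and the two orders say whether it has a boundary condition at each end. No boundary condition gives a morphism, and two give an extension. In the same coordinates, $\cc$ is a rectangular grid with some points set to zero.

The only input for the equivalence in Theorem~\ref{thm A} and for Theorems~\ref{thm B} and~\ref{thm C} is the fact that the indecomposables are the interval representations. The statement about the translation uses the existence of almost split sequences. Theorem~\ref{thm D} uses general facts on tilted algebras, and Theorem~\ref{thm E} uses Reading's description of the Cambrian lattice. Each of these is stated where it is needed.

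Several ingredients have appeared before. Up to conventions, the two orders are the birth and death orders of zigzag persistence \cite{CdS,MO}, which are used in \cite{JNT} to describe morphisms between interval modules. Our formula for extensions is the rectangle rule written in coordinates, with a direct proof. The subdivided quiver in Section~\ref{sect end} comes from \cite{BGMS}, and the idea of checking the tilting property in its module category is in \cite{BCGS}. What we add is the reduction of all five theorems to the two orders.

Section~\ref{sect polygon} introduces the orders, and Section~\ref{sect rep} contains the computation. Sections~\ref{sect model}--\ref{sect camb} prove Theorems~\ref{thm A}--\ref{thm E} in turn.

\section{The polygon $P(Q)$ and its two orders}\label{sect polygon}

Put $N=n+2$. Number the vertices of $Q$ as $1,\dots,N$ along the line, and let $\alpha_i$ be the arrow between $i$ and $i+1$. Call $i\in\{1,\dots,N-1\}$ \emph{upper} if $\alpha_i$ is $i\to i+1$, and \emph{lower} otherwise. The polygon $P(Q)$ is a strictly convex polygon with vertices $0,1,\dots,N$ from left to right. The upper vertices lie above the line through $0$ and $N$, and the lower vertices lie below it.

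Let $\cale$ be the set of line segments $\gamma(a,b)$ with $0\le a<b\le N$, boundary edges included. We call $a$ the \emph{tail} and $b$ the \emph{head}, and we identify $\gamma(a,b)$ with the pair $(a,b)$. Two segments \emph{cross} if they are distinct and meet in the interior of the polygon. A \emph{triangulation} is a maximal subset of $\cale$ without crossings. It has $2n+3$ elements.

\begin{definition}
The \emph{tail order} $<_t$ on $X=\{0,\dots,N-1\}$ is the counterclockwise order along the boundary, starting just after $N$. The \emph{head order} $<_h$ on $Y=\{1,\dots,N\}$ is the counterclockwise order starting just after $0$. On the \emph{grid} $X\times Y$ we write
\[
(a,b)\preceq(c,d)\ \text{ if }a\le_t c\text{ and }b\le_h d,
\qquad
(a,b)\ll(c,d)\ \text{ if }a<_t c\text{ and }b<_h d.
\]
\end{definition}

The tail order lists the upper vertices from right to left, then $0$, then the lower vertices from left to right. The head order lists the lower vertices from left to right, then $N$, then the upper vertices from right to left. Hence, for $i<j$ in $X$ and in $Y$ respectively,
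\begin{equation}\label{eq orders}
i<_t j\iff j\text{ is lower},\qquad\qquad i<_h j\iff i\text{ is lower}.
\end{equation}
For $1\le x\le N$, a vertical line between $x-1$ and $x$ cuts the boundary into a \emph{left arc} with vertices $0,\dots,x-1$ and a \emph{right arc} with vertices $x,\dots,N$. The left arc is an interval of the tail order, and the right arc is an interval of the head order.

Whenever two segments $\gamma=\gamma(a,b)$ and $\gamma'=\gamma(c,d)$ are under discussion, we put
\[
p=\max(a,c),\qquad q=\min(b,d),
\]
in the usual order of the integers.

\begin{lemma}\label{lem geo}
\textup{(a)} $\gamma$ and $\gamma'$ cross if and only if $p<q$ and either $\gamma\ll\gamma'$ or $\gamma'\ll\gamma$.

\textup{(b)} If $p<q$, $\gamma\preceq\gamma'$ and $\gamma\ne\gamma'$, then $\gamma$ has smaller slope than $\gamma'$.
\end{lemma}

\begin{proof}
If $p\ge q$, the segments lie on opposite sides of a vertical line and do not cross. If $p<q$, take $x=q$. Going counterclockwise, we meet the two tails on the left arc in the tail order, and then the two heads on the right arc in the head order. The segments cross when their four endpoints are distinct and alternate, which gives (a). Moving one endpoint counterclockwise along its arc turns a segment counterclockwise without making it vertical. Moving $a$ to $c$ and then $b$ to $d$ gives (b).
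\end{proof}

\section{Morphisms and extensions in type $\mathbb{A}$}\label{sect rep}

Representations are finite dimensional over an algebraically closed field $\kb$. For $(a,b)\in X\times Y$, let $M_{ab}$ have the space $\kb$ at the vertices of $(a,b]=\{a+1,\dots,b\}$, zero elsewhere, and identity maps inside its support. Thus $M_{ab}=0$ if $a\ge b$. By Gabriel's theorem \cite{Gabriel}, the $M_{ab}$ with $(a,b)\in\cale$ are, up to isomorphism, all the indecomposable representations. They are the objects of $\ind Q$. In \cite{BGMS}, $M_{ab}$ is written $M(a+1,b)$.

For representations $M=(M_x,\varphi_\alpha)$ and $M'=(M'_x,\varphi'_\alpha)$, consider the standard map
\[
\delta\colon\bigoplus_{x\in Q_0}\Hom_\kb(M_x,M'_x)\longrightarrow\bigoplus_{\alpha\colon x\to y}\Hom_\kb(M_x,M'_y),
\qquad(\delta f)_\alpha=\varphi'_\alpha f_x-f_y\varphi_\alpha .
\]
Its kernel is $\Hom(M,M')$ by definition, and its cokernel is $\Ext^1(M,M')$. Indeed, an extension of $M$ by $M'$ is given by block triangular maps on the spaces $M'_x\oplus M_x$. The off-diagonal blocks are arbitrary, and a change of the vector space splittings changes them by some $\delta f$.

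Write $\kappa\colon M_{ab}\to M_{cd}$ for the family of linear maps that is the identity on the common support and zero elsewhere. The following proposition is the computation on which the paper rests.

\begin{prop}\label{prop key}
Let $\gamma=\gamma(a,b)$ and $\gamma'=\gamma(c,d)$ be in $\cale$.

\textup{(a)} $\Hom(M_{ab},M_{cd})\ne0$ if and only if $\gamma\preceq\gamma'$ and $p<q$. It is then spanned by $\kappa$.

\textup{(b)} $\Ext^1(M_{cd},M_{ab})\ne0$ if and only if $\gamma\ll\gamma'$ and $p\le q$. It is then spanned by
\begin{equation}\label{eq ses}
0\longrightarrow M_{ab}\xrightarrow{\ \binom{\kappa}{\kappa}\ }M_{ad}\oplus M_{cb}\xrightarrow{\ (\kappa,\,-\kappa)\ }M_{cd}\longrightarrow0,
\end{equation}
whose middle term is decomposable if and only if $p<q$.
\end{prop}

\begin{proof}
Take $M=M_{ab}$ and $M'=M_{cd}$. The domain of $\delta$ has one coordinate $f_x$ for each $p<x\le q$. The codomain has one coordinate for each arrow that starts in $(a,b]$ and ends in $(c,d]$. Call these arrows \emph{active}. The arrow $\alpha_i$ is active if $p<i<q$, and is not active if $i<p$ or $i>q$. If $p\le q$, then
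\begin{equation}\label{eq active}
\alpha_p\text{ is active}\iff c<_t a,\qquad\qquad\alpha_q\text{ is active}\iff d<_h b .
\end{equation}
Indeed, if $a=c$, the vertex $p$ is in neither support. If $a<c$, then $\alpha_p$ is active when it points to the right, that is, when $c$ is upper. If $c<a$, it is active when it points to the left, that is, when $a$ is lower. By \eqref{eq orders}, this proves the first equivalence. Likewise $\alpha_q$ is active exactly when $b<d$ and $b$ is upper, or $d<b$ and $d$ is lower, which proves the second.

Suppose $p<q$, and let $e\in\{0,1,2\}$ be the number of conditions in \eqref{eq active} that hold. Up to sign, the coordinates of $\delta f$ are
\[
f_i-f_{i+1}\quad(p<i<q),\qquad f_{p+1}\ \text{ if }c<_t a,\qquad f_q\ \text{ if }d<_h b .
\]
So the kernel consists of the constant families if $e=0$, and is zero otherwise. The domain and codomain have dimensions $q-p$ and $q-p-1+e$. So the cokernel is $\kb$ if $e=2$, and is zero otherwise. If $p=q$, the domain is zero, and the codomain is $\kb$ or zero according as the two conditions, now equivalent, hold or fail. If $p>q$, both spaces are zero. This proves (a). Exchanging $\gamma$ and $\gamma'$ gives the criterion in (b), and shows that the dimension is at most one.

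Now let $\gamma\ll\gamma'$ and $p\le q$. The four maps $\kappa$ in \eqref{eq ses} are zero or are morphisms by (a). At a vertex $p<x\le q$, the sequence is the exact sequence $0\to\kb\to\kb^2\to\kb\to0$. At any other vertex it is zero or consists of a single isomorphism. Hence it is exact. It does not split, because $M_{ab}$ is isomorphic to neither $M_{ad}$ nor $M_{cb}$. Both of these are nonzero exactly when $a<d$ and $c<b$, that is, when $p<q$.
\end{proof}

By (a), $\kappa\colon M_{ab}\to M_{cd}$ is a morphism, possibly zero, for all points $(a,b)\preceq(c,d)$ of the grid. Moreover,
\begin{equation}\label{eq comp}
\kappa\circ\kappa=\kappa\qquad\text{along any chain }(a,b)\preceq(c,d)\preceq(a',b').
\end{equation}
To see this, fix a vertex $x$ of $Q$. The grid points whose representation is nonzero at $x$ form the product of the left arc and the right arc of $x$. This is a product of intervals, so it contains the middle point of the chain whenever it contains both ends.

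\section{The geometric model for $\rep Q$}\label{sect model}

\subsection{The category of line segments}
We recall the definition from \cite{BGMS}. Let $R$ send each vertex of $P(Q)$ to its clockwise neighbor. The quiver $\Gamma_{P(Q)}$ has vertex set $\cale$. Its arrows, called \emph{pivots}, go from $\gamma(a,b)$ to those of $\gamma(R^{-1}a,b)$ and $\gamma(a,R^{-1}b)$ that lie in $\cale$. The translation is $R\gamma(a,b)=\gamma(Ra,Rb)$ if $Ra<Rb$, and $R\gamma(a,b)=0$ otherwise. The category $\cc$ is the $\kb$-linear path category of $\Gamma_{P(Q)}$ modulo the mesh relations: whenever $R\gamma\in\cale$, the sum of the paths of length two from $R\gamma$ to $\gamma$ is zero.

Make the grid $X\times Y$ into a quiver whose arrows replace one coordinate by its successor in $<_t$ or $<_h$. Since $N$ is never a tail and $0$ is never a head, $\Gamma_{P(Q)}$ is the full subquiver on $\cale$. If $R\gamma\in\cale$, it is obtained from $\gamma$ by one step back in both coordinates. Therefore $\cc$ is the path category of the grid modulo two kinds of relations:
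\begin{enumerate}
\item[(i)] every point outside $\cale$ is zero;
\item[(ii)] the two paths around a unit square have sum zero.
\end{enumerate}

\begin{example}
For $Q=(1\to2\leftarrow3\to4)$, the tail order is $3,1,0,2$ and the head order is $2,4,3,1$. The grid is shown below, with arrows pointing right and down. Its nonzero entries form the Auslander--Reiten quiver.
\[
\begin{array}{c|cccc}
 &2&4&3&1\\ \hline
3&0&M_{34}&0&0\\
1&M_{12}&M_{14}&M_{13}&0\\
0&M_{02}&M_{04}&M_{03}&M_{01}\\
2&0&M_{24}&M_{23}&0
\end{array}
\]
\end{example}

\subsection{The functor $F$}
Send the point $(a,b)$ to $M_{ab}$. Send an arrow that moves the head to $\kappa$. Send an arrow that moves the tail and fixes the head $b$ to $(-1)^r\kappa$, where $r$ is the position of $b$ in the head order. Relation (i) holds by the definition of $M_{ab}$, and (ii) holds by \eqref{eq comp} and the choice of signs. We obtain a functor $F\colon\cc\to\ind Q$. It is the functor of \cite{BGMS}, with the signs made explicit.

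\begin{thm}\label{thm equiv}
The functor $F$ is an equivalence. It matches the segments with the indecomposables and the pivots with the irreducible morphisms, up to scalars, and $F\circ R=\tau\circ F$. Thus it identifies $(\Gamma_{P(Q)},R)$ with the Auslander--Reiten quiver. On additive closures it is an exact equivalence with $\rep Q$.
\end{thm}

\begin{proof}
The functor is bijective on objects. Let $\gamma=\gamma(a,b)$ and $\gamma'=\gamma(c,d)$. There is a grid path from $\gamma$ to $\gamma'$ only if $\gamma\preceq\gamma'$, and by (ii) all such paths agree up to sign. One of them passes through $(a,d)$ and one through $(c,b)$, so by (i) they vanish unless $a<d$ and $c<b$. Hence $\Hom_{\cc}(\gamma,\gamma')$ has dimension at most one, and is zero unless $\gamma\preceq\gamma'$ and $p<q$. When these conditions hold, $F$ sends a path from $\gamma$ to $\gamma'$ to $\pm\kappa\neq0$ by \eqref{eq comp}. By Proposition~\ref{prop key}(a), $F$ is full and faithful, and so it is an equivalence. The additive closure of $\cc$ is therefore abelian, and an equivalence of abelian categories is exact.

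The mesh relations are homogeneous of degree two, so the pivots form a basis of $\operatorname{rad}/\operatorname{rad}^2$ in $\cc$. They therefore correspond to the irreducible morphisms.

It remains to compare $R$ with $\tau$. A non-projective indecomposable $M$ has an almost split sequence $0\to\tau M\to E\to M\to0$. It is non-split, $\tau M$ is indecomposable, and each indecomposable summand $E'$ of $E$ admits irreducible morphisms $\tau M\to E'\to M$ \cite[Chapter~IV]{ASS}. If $M=M_{cd}$ and $\tau M=M_{ab}$, then $E\cong M_{ad}\oplus M_{cb}$ by Proposition~\ref{prop key}(b). So there is a path of two pivots from $(a,b)$ to $(c,d)$ through $(a,d)$ or $(c,b)$, which means that $\gamma(a,b)=R\gamma(c,d)$.

Conversely, suppose that $R\gamma(c,d)=\gamma(a,b)\in\cale$. We show that $M_{cd}$ is not projective. We have $(a,b)\ll(c,d)$. If $p>q$, some left or right arc would contain $a$ and $b$ but neither of their counterclockwise neighbors $c$ and $d$. This is impossible, since an arc has only one last vertex. Thus $p\le q$, and $\Ext^1(M_{cd},M_{ab})\neq0$.
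\end{proof}

\section{The stability function}\label{sect stab}

Regard the vertices of $P(Q)$ as complex numbers $z_0,\dots,z_N$, and put
\[
Z(M)=\sum_{x=1}^N(z_x-z_{x-1})\dim M_x .
\]
This map is additive and sends every nonzero representation into the open right half plane, so it is a central charge. Its stability function is $\phi(M)=\frac1\pi\arg Z(M)\in(-\frac12,\frac12)$. Since $Z(M_{ab})=z_b-z_a$, the angle of the segment $\gamma(a,b)$ is $\pi\phi(M_{ab})$.

\begin{thm}\label{thm stab}
Every indecomposable representation $M$ is $\phi$-stable: $\phi(L)<\phi(M)$ for all subrepresentations $0\ne L\subsetneq M$.
\end{thm}

\begin{proof}
Each indecomposable summand $L'$ of $L$ has a nonzero morphism to $M$ and is not isomorphic to $M$. Proposition~\ref{prop key}(a) and Lemma~\ref{lem geo}(b) give $\phi(L')<\phi(M)$. The vectors in the open right half plane with smaller argument than $Z(M)$ are closed under addition, so $\phi(L)<\phi(M)$.
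\end{proof}

\section{Almost rigid representations and triangulations}\label{sect mar}

\begin{definition}[\cite{BGMS}]
A representation $T$ without repeated summands is \emph{almost rigid} if, for all indecomposable summands $A$ and $B$, the space $\Ext^1(A,B)$ is zero or is spanned by one sequence with indecomposable middle term. It is \emph{maximal almost rigid} if moreover no $T\oplus M$ with $M\neq0$ is almost rigid. The isomorphism classes of these representations form the set $\mar(Q)$.
\end{definition}

For $\calt\subseteq\cale$, write $F(\calt)=\bigoplus_{(a,b)\in\calt}M_{ab}$.

\begin{thm}\label{thm mar}
The map $\calt\mapsto F(\calt)$ is a bijection from the triangulations of $P(Q)$ to $\mar(Q)$.
\end{thm}

\begin{proof}
Every representation without repeated summands is isomorphic to $F(\calt)$ for a unique $\calt\subseteq\cale$. By Proposition~\ref{prop key}(b), it fails to be almost rigid exactly when $\calt$ contains segments $\gamma\ll\gamma'$ with $p<q$. By Lemma~\ref{lem geo}(a), this says that two segments of $\calt$ cross. The maximal sets without crossings are the triangulations.
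\end{proof}

In particular, every $T\in\mar(Q)$ has $2n+3$ indecomposable summands, and $\mar(Q)$ has $\frac1{n+2}\binom{2n+2}{n+1}$ elements.

\section{The endomorphism algebras}\label{sect end}

We need two general results.
\begin{enumerate}
\item[(T1)] A representation of an acyclic quiver that has no self-extensions, and has as many non-isomorphic indecomposable summands as the quiver has vertices, is a tilting module. Its endomorphism algebra, by definition a tilted algebra of the type of that quiver, has global dimension at most two and an acyclic quiver \cite[Chapters~VI and~VIII]{ASS}.
\item[(T2)] If $C$ is tilted, then $C\ltimes\Ext^2_C(DC,C)$ is cluster-tilted. Its quiver arises from the quiver $Q(C)$ of $C$ by adding one arrow $y\to x$ for each relation from $x$ to $y$ in a minimal system of relations \cite[Theorems~2.6 and~3.4]{ABS}.
\end{enumerate}
As in \cite{BGMS}, the arrows in the quiver of an endomorphism algebra point against the morphisms. The \emph{adjacency quiver} $Q(\calt)$ of a triangulation has vertex set $\calt$ and, for each triangle, a $3$-cycle running counterclockwise through its sides. Let $\Qbar$ be the quiver of type $\mathbb{A}_{2n+3}$ in which each arrow of $Q$ has been subdivided into two arrows of the same direction.

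\begin{thm}\label{thm end}
Let $\calt$ be a triangulation, $T=F(\calt)$ and $C=\End T$.
\begin{enumerate}
\item $C$ is tilted of type $\Qbar$.
\item The cluster-tilted algebra $C\ltimes\Ext^2_C(DC,C)$ has quiver $Q(\calt)$, and each arrow of $Q(\calt)$ is in exactly one $3$-cycle.
\item $Q(C)$ is $Q(\calt)$ without the arrows between $\gamma(i,j)$ and $\gamma(j,k)$, $i<j<k$. Each arrow of $Q(C)$ is in exactly one relation.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Number the vertices of $\Qbar$ as $1,\dots,2N-1$, write $\Mbar_{ab}$ for its interval representations, and put
\[
\overline T=\bigoplus_{(a,b)\in\calt}\Mbar_{2a,\,2b-1}.
\]
The indices $2i-1$ and $2i$ are upper for $\Qbar$ exactly when $i$ is upper for $Q$. By \eqref{eq orders}, the map $a\mapsto2a$ preserves the tail order and $b\mapsto2b-1$ preserves the head order. The numbers $p,q$ become $2p,2q-1$, and
\[
2p<2q-1\iff 2p\le2q-1\iff p<q .
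\]
Now apply Proposition~\ref{prop key} to $\Qbar$. By part (a) and \eqref{eq comp}, the algebras $\End\overline T$ and $\End T$ have matching bases of maps $\kappa$ with the same multiplication table. By part (b) and Lemma~\ref{lem geo}(a), an extension between two summands of $\overline T$ would force two segments of $\calt$ to cross. So $\overline T$ has no self-extensions. It has $2n+3$ summands, and (T1) applies.

(2) and (3). A \emph{fan} is the set of all segments of $\calt$ with a given tail, or with a given head. Each fan is totally ordered by $\preceq$, and by Lemma~\ref{lem geo}(b) this is the order by slope. Since $\calt$ has no crossings, Proposition~\ref{prop key}(a) and Lemma~\ref{lem geo}(a) show that $C$ has a basis consisting of one map $\kappa$ for each pair $\gamma\preceq\gamma'$ in a common fan.

Let $\Delta$ be the quiver on $\calt$ with an arrow from each segment to its successor in each of its two fans, when there is one. Two segments of a fan are consecutive exactly when they bound a common triangle. So the arrows of $\Delta$ come in pairs, one pair for each triangle $i<j<k$ of $\calt$:
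\begin{equation}\label{eq tri}
\begin{aligned}
&\gamma(i,j)\to\gamma(i,k)\to\gamma(j,k)&&\text{if $j$ is lower},\\
&\gamma(j,k)\to\gamma(i,k)\to\gamma(i,j)&&\text{if $j$ is upper}.
\end{aligned}
\end{equation}
The composite of the two maps $\kappa$ along such a path is zero, since its ends have disjoint supports.

Consider any path $\gamma\to\gamma'\to\gamma''$ in $\Delta$ that changes fans. If it fixes first the tail and then the head, comparing slopes shows that $\gamma$ and $\gamma''$ both lie below the line of $\gamma'$. In the other case both lie above it. There is at most one triangle on each side of $\gamma'$, so the path is one of those in \eqref{eq tri}. Hence the paths of $\Delta$ with no subpath \eqref{eq tri} are exactly those that stay in one fan, and by \eqref{eq comp} they correspond bijectively to our basis of $C$.

It follows that $Q(C)=\Delta^{\mathrm{op}}$, and that the reversed paths \eqref{eq tri} form a minimal system of relations. Each arrow is in exactly one of them. Each reversed path runs counterclockwise around its triangle, and (T2) closes it to a $3$-cycle by an arrow between $\gamma(i,j)$ and $\gamma(j,k)$. The resulting quiver is $Q(\calt)$. It has no other $3$-cycles, because the dual graph of $\calt$ is a tree.
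\end{proof}

\section{The Cambrian lattice}\label{sect camb}

The \emph{Cambrian lattice} of $Q$ is the set of triangulations of $P(Q)$, where $\calt_2$ covers $\calt_1$ if it arises from $\calt_1$ by exchanging one diagonal for a diagonal of larger slope \cite{Reading}.

\begin{definition}[\cite{BGMS}]\label{def order}
Let $T_1,T_2\in\mar(Q)$. Then $T_2$ \emph{covers} $T_1$ if $T_1\cong U\oplus M_1$ and $T_2\cong U\oplus M_2$ with $M_1,M_2$ indecomposable, and there is a non-split exact sequence $0\to M_1\to E\oplus E'\to M_2\to0$ in which $E$ and $E'$ are indecomposable summands of $U$.
\end{definition}

\begin{thm}\label{thm camb}
The map $F$ is an isomorphism from the Cambrian lattice of $Q$ to $\mar(Q)$, with the order generated by these covers.
\end{thm}

\begin{proof}
By Theorem~\ref{thm mar}, it suffices to compare the covers. In both sets, a cover relates two triangulations that differ in exactly one segment. So let $\calt_2$ arise from $\calt_1$ by replacing $\gamma=\gamma(a,b)$ with $\gamma'=\gamma(c,d)$. These are the two diagonals of a quadrilateral whose sides lie in $\calt_1\cap\calt_2$. They cross, so Lemma~\ref{lem geo} shows that $p<q$, and that the slope increases if and only if $\gamma\ll\gamma'$. By Proposition~\ref{prop key}(b), this holds if and only if there is a non-split sequence starting in $M_{ab}$ and ending in $M_{cd}$. Its middle term is then $M_{ad}\oplus M_{cb}$. The segments $\gamma(a,d)$ and $\gamma(c,b)$ are sides of the quadrilateral, so these two representations are summands of $U=F(\calt_1\cap\calt_2)$, as Definition~\ref{def order} requires.
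\end{proof}

\end{document}
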